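# A short proof of the bijection between cluster-tilting objects and tilting modules over duplicated algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assem, Brüstle, Schiffler and Todorov proved that the tilting objects in the cluster category of a hereditary algebra correspond to the tilting modules over its duplicated algebra whose non-projective-injective summands lie in the left part. We derive their theorem from one elementary splitting lemma and a direct computation of Ext groups. The proof uses no Auslander–Reiten theory of the duplicated algebra and no τ-tilting theory.

## 1. Introduction

### The theorem

Let $A$ be a finite-dimensional hereditary algebra over an algebraically closed field $k$, and let $D=\operatorname{Hom}_k(-,k)$. Modules are finite-dimensional right modules, considered up to isomorphism, and *basic* means multiplicity-free. Put

$$
\Lambda=\begin{pmatrix}A&0\\ DA&A\end{pmatrix},\qquad
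e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad e'=1-e,\qquad E=e'\Lambda .
$$

The algebra $\Lambda$ is the *duplicated algebra* of $A$. We take $A$ basic, but only so that $E$ is basic. In general, replace $E$ by its basic part in the expression $T_0\oplus E$ below.

The *left part* $\mathcal L$ consists of the indecomposable $\Lambda$-modules $M$ such that $\operatorname{pd}L\le1$ whenever there is a chain $L\to\cdots\to M$ of nonzero maps between indecomposables. Tilting modules are classical, that is, of projective dimension at most one.

Let $\mathcal D=D^b(\operatorname{mod}A)$, with Auslander–Reiten translation $\tau$, and let $F=\tau^{-1}[1]$. The *cluster category* [BMRRT] is the orbit category $\mathcal C=\mathcal D/F$, so that

$$
\operatorname{Ext}^1_{\mathcal C}(V,W)=\bigoplus_{i\in\mathbb Z}\operatorname{Hom}_{\mathcal D}(F^iV,W[1]).
$$

An object or module $V$ is *rigid* if $\operatorname{Ext}^1(V,V)=0$. A basic *tilting object* of $\mathcal C$ is a basic rigid object that is not a proper summand of another one. Let $\pi$ be the canonical functor

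$$
\operatorname{mod}\Lambda\hookrightarrow\operatorname{mod}\hat A\to\underline{\operatorname{mod}}\,\hat A\simeq\mathcal D\to\mathcal C ,
$$

where $\hat A$ is the repetitive algebra and the equivalence is Happel's.

**Theorem.** *Every basic tilting $\Lambda$-module has the form $T_0\oplus E$, where $T_0$ has no projective-injective summand and all indecomposable summands of $T_0$ lie in $\mathcal L$. The assignment*

$$T_0\oplus E\longmapsto\pi(T_0)$$

*is a bijection from the basic tilting $\Lambda$-modules to the basic tilting objects of $\mathcal C$.*

This is the main theorem of [ABST1], with the same map. It includes the later improvement [ABST2, CPR] that the condition involving $\mathcal L$ holds automatically.

### Previous proofs

* **The original proof** [ABST1] starts from known results on almost split sequences over $\Lambda$ and $\hat A$. It determines $\mathcal L$ using sectional paths, Ext-injective modules and an induction on Loewy length. It then compares extensions by a case analysis in $\underline{\operatorname{mod}}\,\hat A$, and uses the theorem of [BMRRT] on the number of summands of a tilting object.
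* **The sequel** [ABST2] treats $m$-cluster categories through an analysis of projective dimensions. The base case of that analysis uses the results of [ABST1] on $\mathcal L$.
* **Cappa, Platzeck and Reiten** [CPR, §2] give the shortest earlier treatment of $\mathcal L$ that I know. It uses $\tau_\Lambda$, repeated factorization through almost split maps, nilpotence of a radical, and a path of minimal length. They take the bijection itself from [ABST1].
* **Iyama and Zhang** [IZ, Theorem 4.5] use Jasso's τ-tilting reduction to match the tilting modules over a 1-Gorenstein algebra with the support τ-tilting modules over a quotient. **Berggren and Serhiyenko** [BS, Theorem 1.1] construct an explicit poset isomorphism of this kind for the duplicated algebra of any finite-dimensional algebra. These results cover more algebras than ours. To deduce the theorem above from them, one still needs the passage to cluster-tilting objects [AIR] and a description of $\mathcal L$.

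### What is new

The contribution is the proof. Lemma 1 uses only that, over a hereditary algebra, submodules of projectives are projective and quotients of injectives are injective. It both classifies the $\Lambda$-modules of projective dimension at most one and shows that the relevant ones lie in $\mathcal L$. This replaces all the Auslander–Reiten arguments over $\Lambda$ listed above. Extensions are then read off from a single short exact sequence, with no computation over $\hat A$. The number of summands of a tilting object becomes a consequence instead of an input.

### Results used

Besides elementary homological algebra, we use the following standard facts.

**(S1) Bongartz's theorem** [Bo]. Call a rigid module of projective dimension at most one *partial tilting*. Every partial tilting module is a summand of a tilting module. It is itself tilting exactly when its number of non-isomorphic indecomposable summands equals the number of simple modules. Hence the basic tilting modules are the maximal basic partial tilting modules.

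**(S2) The objects of $\mathcal D$ and $\mathcal C$** [H, Chapter I], [BMRRT, §1]. The indecomposables of $\mathcal D$ are the shifts $X[m]$ of indecomposable $A$-modules $X$. If $X$ is not projective, then $\tau X$ is a module. If $X$ is projective, then $(\tau X)[1]$ is a module. Serre duality gives

$$\operatorname{Hom}_{\mathcal D}(V,W[1])\cong D\operatorname{Hom}_{\mathcal D}(W,\tau V).$$

The category $\mathcal C$ is Krull–Schmidt, and its indecomposables correspond to the $F$-orbits of indecomposables of $\mathcal D$.

**(S3) Happel's equivalence** [H, Chapter II]. The equivalence $\underline{\operatorname{mod}}\,\hat A\simeq\mathcal D$ is triangulated and is the identity on $\operatorname{mod}A$. Thus the additive functor $h:\operatorname{mod}\Lambda\to\mathcal D$ in the definition of $\pi$ fixes $A$-modules and sends short exact sequences to triangles. Also $hE=0$, because $E$ is a row of the matrix algebra $\hat A$ and so is projective over $\hat A$. We need (S3) only to recognize our bijection as the one induced by $\pi$.

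## 2. Modules over the duplicated algebra

We identify $A$-modules with the $\Lambda$-modules $M$ satisfying $Me'=0$, or equivalently $\operatorname{Hom}_\Lambda(E,M)=0$. This class is closed under submodules, quotients and extensions.

Since $e\Lambda e'=0$, the subspace $Me$ of any $\Lambda$-module $M$ is a submodule and is an $A$-module. For the same reason $e\Lambda=A$, so

$$\Lambda_\Lambda=A\oplus E .$$

Hence projective $A$-modules are projective over $\Lambda$, and every $A$-module has projective dimension at most one over $\Lambda$.

The pairing $e'\Lambda\times\Lambda e\to DA\to k$ given by $(x,y)\mapsto(xy)(1)$ is nondegenerate. So $E\cong D(\Lambda e)$ is injective, and $\operatorname{Hom}_\Lambda(M,E)\cong D(Me)$. In particular every $A$-module $X$ embeds in a power of $E$. Writing $I(-)$ for injective envelopes **over $\Lambda$**, we get $I(X)\in\operatorname{add}E$. No nonzero $A$-module lies in $\operatorname{add}E$, so none is injective over $\Lambda$. The projective-injective $\Lambda$-modules are therefore exactly those in $\operatorname{add}E$.

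For a projective $A$-module $P$ we consider, as in [ABST1], the cosyzygy $\Sigma P$ defined by

$$0\to P\to I(P)\to\Sigma P\to0. \tag{1}$$

This is a projective resolution. If $P\ne0$ it does not split, so $\Sigma P\neq0$ and $\operatorname{pd}\Sigma P=1$.

If $P$ is indecomposable, then so is $\Sigma P$. Indeed, an idempotent endomorphism $f$ of $\Sigma P$ lifts to an endomorphism $g$ of $I(P)$ that preserves $P$. Since $\operatorname{End}P$ is local, $g$ or $1-g$ is injective on the essential submodule $P$, and so is an automorphism of $I(P)$. Then $f$ or $1-f$ is surjective, so $f=1$ or $f=0$.

The next lemma is the heart of the proof. Part (a) is a familiar kind of splitting for hereditary algebras; compare [Ta].

**Lemma 1.** *Let $M$ be an indecomposable $\Lambda$-module that is not an $A$-module, and let $P$ be a projective $A$-module.*

*(a) $M$ is a quotient of some $E^r$. In particular, $\operatorname{Hom}_\Lambda(M,X)=0$ for every $A$-module $X$.*

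*(b) If $\operatorname{Ext}^1_\Lambda(M,P)\ne0$, then $M\cong\Sigma P'$ for an indecomposable projective $A$-module $P'$.*

*(c) If $\operatorname{Hom}_\Lambda(M,I(P))\ne0$, then $M\cong I(P')$ for an indecomposable projective $A$-module $P'$.*

*Proof.* (a) The submodule $N=Me'\Lambda$ is a nonzero quotient of some $E^r$. So $Ne$ is a quotient of $(Ee)^r=(DA)^r$, and is therefore an injective $A$-module. Write $Me=Ne\oplus Y$ as $A$-modules. Since $Me'=Ne'$, we get $M=N\oplus Y$ as $\Lambda$-modules. Thus $M=N$.

For the other two parts, fix an exact sequence $0\to K\to E^r\to M\to0$.

(b) The group $\operatorname{Ext}^1_\Lambda(M,P)$ is a quotient of $\operatorname{Hom}_\Lambda(K,P)$, so there is a nonzero map $K\to P$. Its image is projective, so $K=P'\oplus K'$ for some indecomposable projective $A$-module $P'$. The inclusion of $K$ in the injective module $E^r$ extends to a split embedding of $I(P')\oplus I(K')$. Hence $\Sigma P'=I(P')/P'$ is a nonzero summand of $E^r/K\cong M$, and $M\cong\Sigma P'$.

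(c) Let $f:M\to I(P)$ be nonzero. Since $P$ is essential in $I(P)$, the module $f(M)\cap P$ is a nonzero projective $A$-module. The surjection $f^{-1}(P)\to f(M)\cap P$ splits, so $M$ contains an indecomposable projective $A$-module $P'$. Lift the inclusion $P'\to M$ to $E^r$, and extend the lift to a map $I(P')\to E^r$. The composite $I(P')\to M$ is injective on $P'$, hence injective, hence split. Thus $M\cong I(P')$. ∎

Let $\mathcal F$ consist of the indecomposable $A$-modules together with the modules $\Sigma P$, for $P$ an indecomposable projective $A$-module. We have seen that these are indecomposable and that none is projective-injective.

**Corollary 2.** *For an indecomposable $\Lambda$-module $M$ that is not projective-injective,*

$$M\in\mathcal L\iff\operatorname{pd}M\le1\iff M\in\mathcal F .$$

*Proof.* If $M\in\mathcal L$, then $\operatorname{pd}M\le1$ by definition.

Suppose that $\operatorname{pd}M\le1$. If $M$ is an $A$-module, it lies in $\mathcal F$. Otherwise it is a summand of neither $A$ nor $E$, so $\operatorname{pd}M=1$. A projective resolution of length one does not split, so

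$$0\ne\operatorname{Ext}^1_\Lambda(M,\Lambda)=\operatorname{Ext}^1_\Lambda(M,A).$$

Now Lemma 1(b) gives $M\in\mathcal F$.

It remains to show that $\mathcal F\subseteq\mathcal L$. Let $\mathcal F^+$ be $\mathcal F$ together with the indecomposables of the form $I(P)$, for $P$ a projective $A$-module. All its members have projective dimension at most one. So it suffices to show that an indecomposable $L$ with a nonzero map to some $N\in\mathcal F^+$ lies in $\mathcal F^+$.

We may assume that $L$ is not an $A$-module. By Lemma 1(a), $N$ is then of the form $I(P)$ or $\Sigma P$. The exact sequence

$$\operatorname{Hom}_\Lambda(L,I(P))\to\operatorname{Hom}_\Lambda(L,\Sigma P)\to\operatorname{Ext}^1_\Lambda(L,P)$$

shows that in either case one of its outer terms is nonzero. Lemma 1(c) or 1(b) gives $L\in\mathcal F^+$. ∎

## 3. Comparison with the cluster category

Every module in $\operatorname{add}\mathcal F$ has the form $X\oplus\Sigma P$, where $X$ is an $A$-module and $P$ is a projective $A$-module. Applying (S3) to (1) gives

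$$h(X\oplus\Sigma P)\cong X\oplus P[1]. \tag{2}$$

The two computations inside $\mathcal D$ in the next proof are standard [BMRRT, §1]. We include them for completeness.

**Lemma 3.** *(a) The functor $\pi$ induces a bijection from $\mathcal F$ to the indecomposables of $\mathcal C$.*

*(b) For $M,N\in\operatorname{add}\mathcal F$,*

$$\operatorname{Ext}^1_{\mathcal C}(\pi M,\pi N)\cong\operatorname{Ext}^1_\Lambda(M,N)\oplus D\operatorname{Ext}^1_\Lambda(N,M).$$

*Proof.* (a) Give the indecomposable $X[m]$ the degree $m$. By (S2), $F^{-1}$ lowers this degree by two if $X$ is projective, and by one otherwise. So each $F$-orbit contains exactly one $V$ with $\deg V\ge0>\deg F^{-1}V$. These objects $V$ are the indecomposable $A$-modules and the shifts $P[1]$ of indecomposable projectives. By (2), $h$ maps $\mathcal F$ bijectively onto them.

(b) Write $M=X\oplus\Sigma P$ and $N=Y\oplus\Sigma Q$ as above, and put $V=X\oplus P[1]$ and $W=Y\oplus Q[1]$. The long exact sequences of (1) give

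$$
\operatorname{Ext}^1_\Lambda(M,\Sigma Q)\cong\operatorname{Ext}^2_\Lambda(M,Q)=0,
\qquad
\operatorname{Ext}^1_\Lambda(\Sigma P,Y)\cong\operatorname{Hom}_A(P,Y).
$$

The first uses $\operatorname{pd}M\le1$. The second uses that $I(P)$ is projective and $\operatorname{Hom}_\Lambda(I(P),Y)=0$. For an $A$-module $Z$ and $m\ge2$ we also have

$$\operatorname{Hom}_{\mathcal D}(V,Z[m])=\operatorname{Ext}^m_A(X,Z)\oplus\operatorname{Ext}^{m-1}_A(P,Z)=0. \tag{3}$$

Since $A$-modules are closed under extensions in $\operatorname{mod}\Lambda$, it follows that

$$
\operatorname{Ext}^1_\Lambda(M,N)\cong\operatorname{Ext}^1_A(X,Y)\oplus\operatorname{Hom}_A(P,Y)\cong\operatorname{Hom}_{\mathcal D}(V,W[1]). \tag{4}
$$

Put $H_i(V,W)=\operatorname{Hom}_{\mathcal D}(F^iV,W[1])$. As $\tau=F^{-1}[1]$, Serre duality gives

$$H_i(V,W)\cong D\operatorname{Hom}_{\mathcal D}(W,F^{i-1}V[1])\cong DH_{1-i}(W,V).$$

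For $i<0$, all indecomposable summands of $F^{-i}W[1]$ have degree at least two, so $H_i(V,W)=0$ by (3). The same holds with $V$ and $W$ exchanged, so by duality $H_i(V,W)=0$ for $i>1$ as well. Therefore

$$\operatorname{Ext}^1_{\mathcal C}(V,W)\cong H_0(V,W)\oplus DH_0(W,V),$$

and (4) completes the proof. ∎

## 4. Proof of the theorem

By (S1), the basic tilting $\Lambda$-modules are the maximal basic partial tilting modules. Adding or removing projective-injective summands does not affect whether a module is partial tilting. So, by Corollary 2, the basic tilting modules are exactly the modules $T_0\oplus E$ with $T_0$ maximal among the basic rigid modules in $\operatorname{add}\mathcal F$. By the same corollary, all indecomposable summands of $T_0$ lie in $\mathcal L$.

By Lemma 3(a) and Krull–Schmidt, $\pi$ is a bijection from the basic modules in $\operatorname{add}\mathcal F$ to the basic objects of $\mathcal C$. It preserves and reflects the relation of being a direct summand. By Lemma 3(b), it also preserves and reflects rigidity. Hence it maps the maximal basic rigid modules $T_0$ bijectively onto the basic tilting objects of $\mathcal C$. ∎

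**Remark.** Suppose $A$ has $n$ simple modules. Then $\Lambda$ has $2n$ simple modules and $E$ has $n$ indecomposable summands. So (S1) and the proof above show that a basic rigid object of $\mathcal C$ has at most $n$ indecomposable summands, with equality exactly when it is tilting. This recovers the counting criterion of [BMRRT], and the theorem holds equally if that criterion is taken as the definition of a tilting object.
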